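\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ee}{{\rm e}}
\newcommand{\tP}{\tilde{\Phi}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Instability of udd and QLd flat directions for arbitrary soft masses and orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The udd and QLd flat directions of the Minimal Supersymmetric Standard Model are known to decay non-perturbatively when their soft masses are tuned so that part of the system reduces to a numerically solved toy model. We determine the linear stability of this system analytically, with no such tuning, at leading order in the ratio of the soft masses to the vacuum expectation values (VEVs). When the two directions have different masses, the condensate is exponentially unstable for every ratio of VEVs and every ellipticity, unless both orbits are exactly circular and one combination of soft masses vanishes. We also find the hierarchy at which fast growth stops. If $r$ is the ratio of the VEVs and $\xi\ll1$ is the axis ratio of the larger orbit, the threshold is $r\sim\xi^{3/2}$. A decay within a few rotations therefore does not require the two VEVs to become comparable at any time. Finally, we give a necessary and sufficient condition for the instability of two independent D-flat directions in any gauge theory, when F-terms and mass splittings within each direction are absent.
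\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The scalar potential of the Minimal Supersymmetric Standard Model (MSSM) has many flat directions \cite{GKM}, along which large vacuum expectation values (VEVs) can build up during inflation. The resulting condensates can generate the baryon asymmetry \cite{AD}. If they live long enough, they also delay thermalization by keeping the gauge bosons heavy \cite{AMtherm}. Olive and Peloso \cite{OP} pointed out that when several directions are excited together, the D-terms can destroy the homogeneous condensate through a resonance. The non-adiabatic mixing needed for this was later found in gauged toy models and in MSSM examples \cite{BMRW,Basboll}.

Non-adiabatic mixing does not by itself imply growth. The quantitative evidence for a decay in a gauge theory comes from the numerical solution of a $U(1)$ model with four fields \cite{GOPS,Sexton}. The closest result for the MSSM is due to G\"umr\"uk\c{c}\"uo\u{g}lu \cite{AEG}, who computed the quadratic action around the $u^cd^cd^c+QLd^c$ background and found two subsystems with non-adiabatic mixing. One of them reduces to the toy model if a certain combination $\Delta M$ of soft mass differences is small, and then the numerical results of \cite{GOPS} apply. The case of general soft masses was left open, and so was the fate of the second subsystem, which involves a Yukawa coupling.

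The role of a hierarchy between the VEVs has also remained unsettled. For circular orbits, Ref.~\cite{AMlong} argued that a hierarchy of about ten removes the resonance. For elliptical orbits, Ref.~\cite{GOPS} found a decay at hierarchies as large as $10^3$, and traced it to the short intervals in which the instantaneous VEVs are comparable. The question matters here because $u^cd^cd^c$ and $QLd^c$ are lifted by operators of different dimension, so their VEVs are naturally very different.

In this paper we treat these problems analytically and obtain the following results.
\begin{enumerate}
\item[{\it i.}] We decide the linear stability of both subsystems for all soft masses, VEV ratios and ellipticities (Table~\ref{tab}). Both are unstable except on explicitly identified special backgrounds. In particular, a mass splitting destabilizes even circular orbits.
\item[{\it ii.}] Let $r$ be the ratio of the VEVs and $\xi$ the axis ratio of the larger orbit. We bound the growth rate from above and, for $\xi\ll1$, from below, in terms of $r^2/\xi^3$. Fast growth sets in at $r\sim\xi^{3/2}$, parametrically below the value $r\sim\xi$ at which the instantaneous VEVs first become comparable.
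\item[{\it iii.}] For two independent directions of any gauge theory, without F-terms or mass splittings, we turn the counting argument of \cite{OP} into a necessary and sufficient condition for instability.
\end{enumerate}
As in \cite{GOPS,AEG}, we work with linearized perturbations and at leading order in the TeV/VEV expansion.

Several of our tools have earlier sources. The motion of several flat directions on their curved vacuum manifold was studied in \cite{EJM}. The spectral theory of Schr\"odinger operators, with the almost Mathieu equation as an example, was applied to preheating in \cite{Bassett}. The description of a resonance by successive scatterings is familiar from \cite{KLS}. Impulsive growth at the pericenter of an eccentric orbit was noticed in \cite{KT} for a single ungauged direction, in a mode which becomes a Goldstone boson once the gauge field is included.

Section~\ref{sec:form} states the criterion that we use to establish growth, and Section~\ref{sec:model} gives the equations of the light perturbations. The three results above are derived in Sections~\ref{sec:stab}, \ref{sec:hier} and \ref{sec:other}, and their scope is discussed in Section~\ref{sec:disc}. The reduction of the action and the proof of the criterion are given in the appendices.

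\section{Formalism}\label{sec:form}

All of our mode equations will have the form
\begin{equation}
\ddot\psi+\left[p^2+U(t)\right]\psi=0\,,
\label{mode}
\end{equation}
where a dot is a derivative with respect to cosmic time, $p$ is the physical momentum, and $U$ is a bounded Hermitian matrix. Let $T(t)$ be the matrix that evolves $(\psi,\dot\psi)$ from time $0$ to time $t$ at fixed $p$. The growth rate is
\begin{equation}
\gamma(p)=\lim_{t\to\infty}\frac1t\,\ln\|T(t)\|\ \geq 0\,.
\end{equation}
The vacuum mode functions and their conjugates span all solutions, so the occupation number grows with exponent $2\gamma$. We call a system {\it unstable} if $\gamma>0$ on a set of momenta of positive measure.

For periodic $U$, $\gamma$ is the largest Floquet exponent. In general $U$ will be a continuous function of a few phases that evolve ergodically. The limit then exists, and takes the same value, for almost all initial phases.

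Equation (\ref{mode}) is a Schr\"odinger equation with energy $p^2$, and its stability can be tested by continuing $U$ to complex time. Suppose that $U$ can be continued along any path that avoids a discrete set of non-real points. Suppose also that along each closed path $\mathcal C$ it returns to $G\,U\,G^{-1}$, for some constant matrix $G$ that may depend on $\mathcal C$. Then, for almost all initial phases,
\begin{equation}
\gamma(p)=0\ \ \mbox{for almost all } p>p_0
\qquad\Longrightarrow\qquad
\oint_{\mathcal C}\tr U\,dt=\oint_{\mathcal C}\tr U^2\,dt=0\ \ \mbox{for all }\mathcal C\,.
\label{crit}
\end{equation}
Here $p_0$ is arbitrary. A single non-zero residue of $\tr U$ or $\tr U^2$ is thus {\it sufficient} for growth, in contrast with the adiabaticity conditions used in \cite{GOPS,AEG}. We prove (\ref{crit}) in Appendix~\ref{AppB}, starting from a theorem of Kotani and Simon \cite{KS}.

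\section{$u^cd^cd^c+QLd^c$ flat directions}\label{sec:model}

\subsection{The model and background}

We use the model of \cite{AEG}. The fields $u^c,\,s^c,\,b^c,\,d^c,\,L_e$ and $Q=(c,s)$ have soft masses $m_1,\dots,m_6$, in this order. Besides these masses, the potential contains the $U(1)\times SU(2)\times SU(3)$ D-terms and the F-term $|y_d\,Q\,s^c|^2$. The phase dependent terms that start the rotation are assumed to have redshifted away. We denote by $\epsilon$ the ratio of the light scales (soft masses, momenta and rates of change) to the masses induced by the VEVs through $g_i$ and $y_d$. Up to relative corrections of order $\epsilon^2$, the background is \cite{AEG}
\begin{equation}
\langle u^c_{\bar1}\rangle=\langle s^c_{\bar2}\rangle=\langle b^c_{\bar3}\rangle=\frac{\Phi}{R^{3/2}}\,,\qquad
\langle d^c_{\bar1}\rangle=\langle\nu_e\rangle=\langle s_1\rangle=\frac{\tP}{R^{3/2}}\,,
\end{equation}
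where the subscripts are colors and $R$ is the scale factor. We take either $R\propto t^{2/3}$, as during inflaton oscillations, or constant $R$. In both cases $R^{3/2}$ has vanishing second derivative, and
\begin{equation}
\ddot\Phi+m^2\Phi=0\,,\qquad \ddot{\tP}+\tm^2\tP=0\,,\qquad
m^2\equiv\frac{m_1^2+m_2^2+m_3^2}{3}\,,\qquad \tm^2\equiv\frac{m_4^2+m_5^2+m_6^2}{3}\,.
\label{bg}
\end{equation}
We assume that $m,\tm>0$ and that both orbits are ellipses that avoid the origin.

The background D-terms are of the order of the soft masses. They shift the squared mass of each component by an amount that depends only on its charges, in such a way that the three components of each direction share the mass in (\ref{bg}). Since $d^c$, $s^c$ and $b^c$ have the same gauge charges, the shift of an antitriplet of color $j=2,3$ exceeds that of color $1$ by
\begin{equation}
\delta_j=\left(m^2-m_j^2\right)-\left(\tm^2-m_4^2\right)\,.
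\label{delta}
\end{equation}
For triplets the sign is reversed. The perturbations studied below depend on the soft masses only through $m$, $\tm$, $\delta_2$ and $\delta_3$.

With $v\equiv(\Phi,\tP)^T$, we define
\begin{equation}
\rho^2\equiv v^\dagger v\,,\qquad L\equiv{\rm Im}\,(v^\dagger\dot v)\,,\qquad
W\equiv\Phi\,\dot{\tP}-\tP\,\dot\Phi\,,\qquad \dot\theta\equiv\frac{L}{\rho^2}\,,
\end{equation}
where $L$ is conserved, and
\begin{equation}
w\equiv\frac{W}{\rho^2}\,\ee^{-i\theta}\,,\qquad
M^2\equiv\frac{m^2|\tP|^2+\tm^2|\Phi|^2}{\rho^2}\,,\qquad
\mu^2\equiv M^2+|w|^2\,.
\end{equation}
Decomposing $\dot v$ along and orthogonal to $v$ gives $|\dot v|^2=\dot\rho^2+L^2/\rho^2+\rho^2|w|^2$. Differentiating $\rho^2$ twice and using (\ref{bg}), we then find
\begin{equation}
\mu^2=m^2+\tm^2+\frac{\ddot\rho}{\rho}-\frac{L^2}{\rho^4}\,.
\label{ident}
\end{equation}

\subsection{Perturbations}

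The quadratic action splits into nine subsystems, seven of which show no non-adiabatic evolution \cite{AEG}. The other two contain the gluons that connect color $1$ to color $j=2$ or $j=3$. We call them $S_2$ and $S_3$; in \cite{AEG} they are $S_{s_{\bar1},s_2,d_{\bar2}}$ and $S_{b_{\bar1},s_3,d_{\bar3}}$.

Instead of following the instantaneous eigenstates, we integrate out the heavy fields (Appendix~\ref{AppA}). This leaves one complex light field in $S_2$ and two in $S_3$. They obey (\ref{mode}) with
\begin{equation}
U_2=\mu^2+\delta_2\,,\qquad\qquad
U_3=\begin{pmatrix}\mu^2+\delta_3&2\,w^2\\ 2\,w^{*2}&\mu^2-\delta_3\end{pmatrix}\,,
\label{U}
\end{equation}
for arbitrary soft masses. The expansion of the universe enters only through $p=k/R$, where $k$ is the comoving momentum. In particular the modulation of $U$ does not weaken as the VEVs redshift.

The parameter that had to be small in \cite{AEG} is $\Delta M=2\delta_3/(3|w|^2)$. For $\delta_3=0$, $S_3$ consists of two copies of the toy model of \cite{GOPS}, so our results cover that model as well.

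\section{Conditions for instability}\label{sec:stab}

If $W$ vanishes identically, then $\tP\propto\Phi$ and $m=\tm$, and the background is effectively a single flat direction. The matrices (\ref{U}) are constant, and there is growth only if one of their eigenvalues is negative. In the rest of this section we assume $W\not\equiv0$.

\subsection{General orbits}\label{sec:gen}

Suppose that $\rho$ is not constant. For $m\neq\tm$ this just means that at least one orbit is not a circle. We show that {\it $S_3$ is then unstable, whatever the soft masses and the VEVs}.

We first check the hypotheses of (\ref{crit}). The matrix $U_3$ is a continuous function of the two orbital phases and of $\theta$, and we equip these with any ergodic invariant measure.\footnote{Its projection on the orbital phases is the uniform measure on the torus if $m/\tm$ is irrational. If $m/\tm$ is rational, we take the projection to be uniform on the closed orbit under consideration. A constant shift of $\theta$ conjugates $U_3$ by a constant unitary matrix and does not affect $\gamma$. Our conclusions therefore hold for all initial phases in the rational case and for almost all in the irrational case.} The functions $\Phi,\Phi^*,\tP,\tP^*$ are trigonometric polynomials, and we continue each of them to complex $t$. Then $\mu^2$, $|w|^2$ and $\dot\theta$ are meromorphic, with poles only at the zeros of $\rho^2$. Along a closed path, $U_3$ is conjugated by $G=\exp(-i\sigma_3\oint\dot\theta\,dt)$, where $\sigma_3={\rm diag}(1,-1)$. The criterion applies, with
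\begin{equation}
\tr U_3=2\mu^2\,,\qquad \tr U_3^2=2\mu^4+8|w|^4+2\delta_3^2\,.
\label{traces}
\end{equation}

Next we find the limits of these functions as ${\rm Im}\,t\to+\infty$. Let $2m_*$ be the highest frequency present in $\rho^2$, so that $m_*$ is $m$ or $\tm$. The term $\ee^{-2im_*t}$ dominates $\rho^2$ and its derivatives, and (\ref{ident}) gives
\begin{equation}
\mu^2\ \to\ \mu_\infty^2\equiv m^2+\tm^2-m_*^2\,,
\end{equation}
uniformly in ${\rm Re}\,t$. The function $M^2$ has the same limit. For $m=\tm$ this is immediate, and for $m\neq\tm$ it follows because the direction of mass $m_*$ dominates $\rho^2$. Hence $|w|^2=\mu^2-M^2\to0$.

Now assume that $\gamma=0$ for almost all large $p$, and let $f$ be either function in (\ref{traces}). By (\ref{crit}), $f$ integrates to zero around the rectangle with corners $t_0$, $t_0+\tau$, $t_0+\tau+iy$ and $t_0+iy$. We take $y$ above all zeros of $\rho^2$, and $t_0$ such that no zero lies on the left side. We let $\tau\to\infty$ along a sequence for which $\ee^{im\tau}$ and $\ee^{i\tm\tau}$ both tend to $1$, so that the integrals over the vertical sides stay bounded. The time average $\overline f$ on the real axis then equals the average on the line ${\rm Im}\,t=y$. Sending $y\to\infty$, we obtain
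\begin{equation}
\overline{\mu^2}=\mu_\infty^2\,,\qquad \overline{\mu^4}+4\,\overline{|w|^4}=\mu_\infty^4\,,
\end{equation}
and therefore
\begin{equation}
\overline{\left(\mu^2-\mu_\infty^2\right)^2}+4\,\overline{|w|^4}=0\,.
\label{sumsq}
\end{equation}
Both terms are averages of non-negative quasi-periodic functions, so $W\equiv0$, contrary to our assumption. Thus $S_3$ is unstable, and its unstable momenta extend beyond any $p_0$. The splitting $\delta_3$ has dropped out of the argument.

For $S_2$ the same steps give (\ref{sumsq}) without the second term. Hence {\it $S_2$ is unstable whenever $\mu^2$ is not constant}. If $\mu^2$ is constant, $S_2$ is unstable exactly when $\mu^2+\delta_2<0$.

A constant $\mu^2$ with varying $\rho$ is exceptional. It cannot occur for $m=\tm$, where $W$ is constant and $\mu^2=m^2+|W|^2/\rho^4$. For $m\neq\tm$, Eq.~(\ref{ident}) shows that $\sigma\equiv\rho\,\ee^{i\theta}$ obeys $\ddot\sigma=(\mu^2-m^2-\tm^2)\sigma$. If $\mu^2$ is constant, $\rho^2=|\sigma|^2$ contains a single frequency, so one of the orbits must be exactly circular.

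\subsection{Circular orbits}\label{sec:circ}

It remains to consider constant $\rho$. For $m\neq\tm$ both orbits are then circles, with angular velocities $\Omega=\pm m$ and $\tilde\Omega=\pm\tm$. We have $w\propto\ee^{i\nu t}$, with
\begin{equation}
|w|=\frac{|\Phi\,\tP|}{\rho^2}\,|\Omega-\tilde\Omega|\,,\qquad
\nu=\frac{\Omega\,|\tP|^2+\tilde\Omega\,|\Phi|^2}{\rho^2}\,,\qquad
\nu^2=M^2-|w|^2\,.
\end{equation}
For $m=\tm$, $W$ is constant and $w\propto\ee^{i\nu t}$ with $\nu=-L/\rho^2$. The relation $\nu^2=M^2-|w|^2$ then follows from (\ref{ident}), so we can treat the two cases together. In both, $\mu^2$ is constant, and only $S_3$ needs discussion.

Substituting $\psi=\ee^{-i\omega t}\,(c_1\ee^{i\nu t},\,c_2\ee^{-i\nu t})^T$ in (\ref{mode}), we obtain the dispersion relation
\begin{equation}
\left(\omega^2-p^2\right)\left(\omega^2-p^2-4|w|^2\right)=\left(\delta_3+2\nu\omega\right)^2\,.
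\label{disp}
\end{equation}
For $\delta_3=0$, the difference of the two sides is a monic quadratic in $\omega^2$. It is non-negative at $\omega^2=0$ and non-positive at $\omega^2=p^2$, so all frequencies are real. There is no exponential growth, even for comparable VEVs.

For $\delta_3\neq0$, consider the branch
\begin{equation}
p^2=f_+(\omega)\equiv\omega^2-2|w|^2+\sqrt{4|w|^4+(\delta_3+2\nu\omega)^2}\,.
\end{equation}
On the real axis $f_+$ is analytic and $f_+''\geq2$. It is also strictly positive, because $\omega$ and $\delta_3+2\nu\omega$ cannot vanish together. It therefore has a non-degenerate minimum $p_*^2=f_+(\omega_*)>0$. For $p$ slightly below $p_*$, two roots of (\ref{disp}) are complex:
\begin{equation}
\omega=\omega_*\pm i\,\sqrt{\frac{2\,(p_*^2-p^2)}{f_+''(\omega_*)}}+\mathcal O(p_*^2-p^2)\,.
\end{equation}
Hence {\it on circular orbits $S_3$ is unstable if and only if $\delta_3\neq0$}. This completes the classification, which we collect in Table~\ref{tab}.

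\begin{table}[t]
\begin{tabular}{|l||c|c|}
\hline
Background & $S_3$ is unstable & $S_2$ is unstable\\
\hline\hline
$W\not\equiv0$, $\rho$ not constant & always & iff $\mu^2$ is not constant, or $\mu^2+\delta_2<0$\\ \hline
$W\not\equiv0$, $\rho$ constant & iff $\delta_3\neq0$ & iff $\mu^2+\delta_2<0$\\ \hline
$W\equiv0$ & iff $|\delta_3|>m^2$ & iff $m^2+\delta_2<0$\\ \hline
\end{tabular}
\caption{Linear stability of the two subsystems. For $m\neq\tm$, the second row corresponds to two circular orbits and the first row to all other orbits.}
\label{tab}
\end{table}

The rate follows from the quartic (\ref{disp}), and it is simple in two limits. For small $\delta_3$, with $p$ and $\omega$ of order $\delta_3$, the term $(\omega^2-p^2)^2$ is negligible. The remaining quadratic equation gives
\begin{equation}
\gamma\simeq\frac{|w|}{2M^2}\,\sqrt{\delta_3^2-4M^2p^2}\,.
\end{equation}
This rate is of first order in the mass splitting. The band extends to $p=0$, so the redshift does not remove modes from it.

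For small $|w|$ and $0<|\delta_3|<2\nu^2$, we put $\omega_1=-\delta_3/(2\nu)$, $\omega=\omega_1+\Delta\omega$ and $p^2=\omega_1^2-2|w|^2+\Delta$. At leading order, (\ref{disp}) becomes $(2\omega_1\Delta\omega-\Delta)^2-4\nu^2\Delta\omega^2=4|w|^4$. The growth peaks at $\Delta=0$, where $\gamma\simeq|w|^2/\sqrt{\nu^2-\omega_1^2}$. For $|\tP|\ll|\Phi|$ this band corresponds to the scattering $d^c_{\bar1}\,s_1\to d^c_{\bar3}\,s_3$ of condensate quanta. The channel is open because $\sqrt{\tm^2+\delta_3}+\sqrt{\tm^2-\delta_3}<2\tm$. A hierarchy thus reduces the rate in proportion to $|\tP/\Phi|^2$, but does not close the band.

\section{Hierarchical VEVs}\label{sec:hier}

We now ask how large a hierarchy is compatible with fast growth. The matrices (\ref{U}) are symmetric under the exchange of $(\Phi,m)$ and $(\tP,\tm)$, so we may take $\Phi$ to be the larger VEV. Up to constant phases, a choice of the origin of time and an overall complex conjugation,
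\begin{equation}
\Phi=A\left(\sin mt+i\,\xi\cos mt\right)\,,\qquad
\tP=rA\left[\cos(\tm t+\vartheta)+i\,\tilde\xi\,\sin(\tm t+\vartheta)\right]\,,
\end{equation}
with $0<\xi\leq1$ and $0<|\tilde\xi|\leq1$. Here $r$ is the ratio of the amplitudes once both directions oscillate. The instantaneous ratio $|\tP/\Phi|$ never exceeds $r/\xi$. We will see that the growth is controlled instead by
\begin{equation}
\lambda\equiv\frac{r^2}{\xi^3}\,.
\end{equation}
We will need the averages
\begin{equation}
\overline{s^{-1}}=\frac1\xi\,,\qquad \overline{s^{-2}}=\frac{1+\xi^2}{2\,\xi^3}\,,\qquad\mbox{where}\qquad
s\equiv\frac{|\Phi|^2}{A^2}=\sin^2mt+\xi^2\cos^2mt\,.
\label{avg}
\end{equation}

\subsection{Upper bound}

Write $U=U^{(0)}+\Delta U$, where $U^{(0)}$ is the constant value at $r=0$. We assume that $\omega_0^2\equiv\min(\tm^2+\delta_2,\ \tm^2-|\delta_3|)$ is positive. (If it is negative, the direction $\Phi$ has a tachyonic mode on its own.) From the definitions,
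\begin{equation}
|w|\leq r\left(\frac{m}{s}+\frac{\tm}{\sqrt s}\right)\,,\qquad
|M^2-\tm^2|\leq|m^2-\tm^2|\,\frac{r^2}{s}\,,\qquad
\|\Delta U\|\leq|M^2-\tm^2|+3|w|^2\,.
\label{est}
\end{equation}
Let $\mathcal E=|\dot\psi|^2+\psi^\dagger(p^2+U^{(0)})\psi$. Since $p$ does not increase, $\dot{\mathcal E}\leq2\|\Delta U\|\,|\psi|\,|\dot\psi|\leq\|\Delta U\|\,\mathcal E/\omega_0$. By (\ref{avg}) and Minkowski's inequality, $\overline{|w|^2}\leq\lambda\,(m+\xi\tm)^2$. It follows that
\begin{equation}
\gamma\ \leq\ \lambda\;\frac{3\,(m+\xi\,\tm)^2+\xi^2\,|m^2-\tm^2|}{2\,\omega_0}\,.
\label{upper}
\end{equation}
This holds for both subsystems, for all momenta and orbits, and with or without expansion. For masses of the same order, growth at a rate of order $m$ is impossible if $\lambda\ll1$.

\subsection{Eccentric orbits}

To show that this threshold is attained, it is enough to study $S_2$, whose light field we call $\chi$. We take $\xi\to0$ at fixed $\lambda$. In this limit
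\begin{equation}
|\tP/\Phi|^2\leq\lambda\,\xi\ \to\ 0\qquad\mbox{at all times}\,,
\end{equation}
so $M^2\to\tm^2$ and $\rho/|\Phi|\to1$ uniformly. The term $\Phi\,\dot{\tP}$ in $W$ makes a contribution to $w$ whose mean square is at most $\lambda\xi^2\tm^2$, and it can be dropped. We are left with $|w|^2\simeq|\tP|^2|\dot\Phi|^2/|\Phi|^4$. This vanishes away from the pericenters $t_n=n\pi/m$, but its integral stays finite. Indeed, using $|\dot\Phi|^2=m^2A^2(1+\xi^2-s)$ and (\ref{avg}),
\begin{equation}
r^2A^2\int_{-\pi/2m}^{\pi/2m}\frac{|\dot\Phi|^2}{|\Phi|^4}\,dt=\frac{\pi}{2}\,m\lambda\,(1+\xi^4)\,.
\end{equation}
The limiting equation is therefore
\begin{equation}
\ddot\chi+\Big[\omega^2+\sum_n\kappa_n\,\delta(t-t_n)\Big]\chi=0\,,\qquad
\kappa_n=\frac\pi2\,m\lambda\left(\cos^2\vartheta_n+\tilde\xi^2\sin^2\vartheta_n\right)\,,
\label{kick}
\end{equation}
with $\omega^2=p^2+\tm^2+\delta_2$ and $\vartheta_n=\vartheta+n\pi\tm/m$. Since the integral of $|w|^2$ stays bounded, the integral form of (\ref{mode}) shows that its solutions converge to those of (\ref{kick}) over any fixed number of rotations. The $\epsilon$ expansion holds during the kicks as long as $\xi^2\gg mR^{3/2}/(y_dA)$.

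Between the kicks $\chi$ oscillates freely, and at each kick $\dot\chi$ changes by $-\kappa_n\chi$. The values $\chi_n=\chi(t_n)$ thus obey
\begin{equation}
\chi_{n+1}+\chi_{n-1}=D_n\,\chi_n\,,\qquad
D_n=2\cos x-2\Lambda\,(1+\tilde\xi^2)-2\Lambda\,(1-\tilde\xi^2)\cos2\vartheta_n\,,
\label{AM}
\end{equation}
where
\begin{equation}
x\equiv\frac{\pi\omega}{m}\,,\qquad\Lambda\equiv\frac{\pi^2}{8}\,\frac{\sin x}{x}\,\frac{r^2}{\xi^3}\,.
\end{equation}
This is the almost Mathieu equation. The rates given below refer to it. If the smaller orbit is circular, $D_n$ is constant and
\begin{equation}
\cosh\frac{\pi\gamma}{m}=|\cos x-2\Lambda|\,,
\end{equation}
whenever the right hand side exceeds one.

For general $\tilde\xi$, we take the solution with $\chi_0=0$ and $\chi_1=1$ and bound it in two ways. The first is Herman's argument \cite{Herman}. The product $\ee^{2iN\vartheta}\chi_{N+1}$ is a polynomial in $\ee^{2i\vartheta}$, whose constant term has modulus $q_1^N$ with $q_1=|\Lambda|(1-\tilde\xi^2)$. By Jensen's formula, the average of $\ln|\chi_{N+1}|$ over $\vartheta$ is at least $N\ln q_1$.

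The second bound uses $|D_n|\geq q_2+1$, with $q_2=4|\Lambda|\tilde\xi^2-3$. If $q_2\geq1$, induction gives $|\chi_{n+1}|\geq(|D_n|-1)|\chi_n|\geq q_2|\chi_n|$ for every $\vartheta$.

The larger of $q_1$ and $q_2$ is at least $(4q_1+q_2)/5$, and this combination does not depend on $\tilde\xi$. We conclude that, for $|\Lambda|>2$ and every $N$,
\begin{equation}
\int_0^\pi\frac{d\vartheta}{\pi}\,\ln|\chi_{N+1}|\ \geq\ N\,\ln\frac{4|\Lambda|-3}{5}\,.
\label{lower}
\end{equation}
Combining this with $|D_n|\leq4|\Lambda|+2$, we have
\begin{equation}
\frac m\pi\,\ln\frac{4|\Lambda|-3}{5}\ \leq\ \gamma\ \leq\ \frac m\pi\,\ln\left(4|\Lambda|+3\right)\,.
\label{twosided}
\end{equation}
This holds for almost every $\vartheta$ if $\tm/m$ is irrational, and on average over $\vartheta$ otherwise. It does not rely on a narrow band. For large $\lambda$ it applies to all $p\ll m$, unless $\sqrt{\tm^2+\delta_2}$ is close to a non-zero multiple of $m$. For these modes $\omega$ is constant up to terms of order $p^2$, so the expansion has no appreciable effect.

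As an illustration, take $\xi=10^{-3}$, $r=10^{-4}$ and $\omega=m/2$. The smaller VEV never exceeds a tenth of the larger one. Nevertheless $\Lambda=5\pi/2$, and (\ref{lower}) gives a mean amplification by at least a factor $5.6$ per half rotation. Nine rotations then suffice for a factor $10^{13}$, the ratio of $10^{16}$ GeV to a TeV.

Finally, for $\lambda\ll1$ there are narrow bands at $x=\ell\pi-u$ with $u=\mathcal O(\lambda)$, for each integer $\ell>\sqrt{\tm^2+\delta_2}/m$. In the variables $(\chi,\dot\chi/\omega)$, one step of (\ref{kick}) is
\begin{equation}
(-1)^\ell\left[1+\begin{pmatrix}0&-u\\ u-\kappa_n/\omega&0\end{pmatrix}+\mathcal O(\lambda^2)\right]\,.
\end{equation}
If $\tm/m$ is not an integer, the oscillating part of $\kappa_n$ has bounded partial sums. A change of variables close to the identity then removes it at this order, leaving the mean $\bar\kappa=\pi m\lambda(1+\tilde\xi^2)/4$. The growth exponent per step is $[u(\bar\kappa/\omega-u)]^{1/2}$, and its maximum gives
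\begin{equation}
\gamma_{\rm max}=\frac{1+\tilde\xi^2}{8\,\ell}\,\lambda\,m+\mathcal O(\lambda^2)\,.
\end{equation}
The linear dependence on $\lambda$ in (\ref{upper}) is therefore optimal. Together with (\ref{twosided}), this places the transition to fast growth at $r\sim\xi^{3/2}$.

\section{Other independent flat directions}\label{sec:other}

The result of Section~\ref{sec:gen} extends to any gauge group, with Hermitian generators $T^a$. Consider two sets of multiplets, with common soft masses $m$ and $\tm\neq m$ and no superpotential. Let their VEVs be $\Phi\,u$ and $\tP\,\tilde u$, where the constant vectors $u$ and $\tilde u$ are separately D-flat, and let at least one orbit be non-circular.

D-flatness implies $u^\dagger[T^a,T^b]u=0$. The matrices $u^\dagger T^aT^bu$ and $\tilde u^\dagger T^aT^b\tilde u$ are therefore real, symmetric and non-negative. Two such forms can be diagonalized together, in a real basis $T_\alpha$ of generators, and we call their diagonal entries $n_\alpha$ and $\tilde n_\alpha$. The basis need not be orthonormal. This is harmless, because at leading order in $\epsilon$ the gauge kinetic terms drop out and the D-terms act only as constraints (Appendix~\ref{AppA}).

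The vectors $T_\alpha u$ and $T_\alpha\tilde u$ are mutually orthogonal, so the quadratic action splits into one part for each $\alpha$ and a remainder. The remainder does not couple to the gauge fields or to the D-terms, and describes free fields. If only one of $n_\alpha$ and $\tilde n_\alpha$ is non-zero, the part $\alpha$ contains a single complex scalar, which is used up as a Higgs and a Goldstone boson.

If both are non-zero, one complex light field is left. As shown in Appendix~\ref{AppA}, it has the growth rate of $U_3$ with $\delta_3=0$ and $v=(\sqrt{n_\alpha}\,\Phi,\sqrt{\tilde n_\alpha}\,\tP)^T$. By Section~\ref{sec:gen} it is unstable. The rank of each form is the number of generators broken by that direction, so the number of unstable complex fields is
\begin{equation}
\mathcal N=
\left(\begin{array}{c}\mbox{generators}\\ \mbox{broken by }\Phi\end{array}\right)+
\left(\begin{array}{c}\mbox{generators}\\ \mbox{broken by }\tP\end{array}\right)-
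\left(\begin{array}{c}\mbox{generators broken}\\ \mbox{by the full background}\end{array}\right)\,.
\label{count}
\end{equation}
Under the stated assumptions, {\it the light perturbations are unstable if and only if $\mathcal N>0$}.

The $U(1)$ and $SU(2)$ models of \cite{GOPS} have $\mathcal N=1$ and $\mathcal N=3$, which are the numbers of coupled systems found there. For $u^cd^cd^c+LLe^c$ we have $\mathcal N=8+4-12=0$, in agreement with the absence of production in \cite{Basboll}. For $u^cd^cd^c+QLd^c$ we have $\mathcal N=8+8-12=4$. The Yukawa coupling makes one of these four fields heavy, and the other three are those in (\ref{U}).

\section{Discussion}\label{sec:disc}

We have shown that the instability of the $u^cd^cd^c+QLd^c$ condensate does not depend on the condition $\Delta M\ll1$ of \cite{AEG}. For $m\neq\tm$, the condensate can be stable only if both orbits are exactly circular and $\delta_3=0$. When neither orbit is circular, the subsystem with the Yukawa coupling is unstable too. The mass splitting that had to be neglected before is itself a source of growth.

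We have also found that the smaller VEV need not approach the larger one for the growth to be fast. The vector $v$ turns only by a small angle, of order $r/\xi$, at each pericenter. However, it does so in a short time, of order $\xi/m$, and the light fields feel the square of the turning rate. The resulting impulse is of order $m\,r^2/\xi^3$. For a hierarchy of order $10^{3}$, as suggested by the lowest operators that lift these directions \cite{AEG}, fast growth requires $\xi\lesssim10^{-2}$. Comparable instantaneous VEVs would require $\xi\lesssim10^{-3}$.

These results have definite limits. Table~\ref{tab} and Eq.~(\ref{count}) concern the existence of growth at fixed physical momentum. They do not guarantee a short lifetime, since a mode stays in a narrow band only for a limited time in an expanding universe. Our statements about the speed of the growth are those of Sections~\ref{sec:circ} and \ref{sec:hier}. Elsewhere the rate has to be obtained by integrating (\ref{mode}), which no longer contains any heavy scale.

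Moreover, the linear analysis stops when the perturbations react back on the condensate, which for hierarchical VEVs may happen first for the smaller direction. It establishes the loss of homogeneity. It does not settle whether the resulting gas thermalizes quickly, or whether conserved charges keep the gauge bosons heavy, as argued in \cite{AMnogo}. That question needs a non-linear calculation. Overlapping flat directions \cite{BMRW,Basboll}, whose backgrounds are not harmonic, also lie outside our treatment.

\appendix

\section{Quadratic action for the light fields}\label{AppA}

For $j=2,3$, let $q^c=s^c,\,b^c$ respectively. We rescale the scalar perturbations by $R^{3/2}$, like the VEVs, and collect the fields of $S_j$ as
\begin{equation}
a=\begin{pmatrix}\delta u^c_{\bar\jmath}\\ \delta d^c_{\bar\jmath}\end{pmatrix}\,,\qquad
b=\begin{pmatrix}\delta q^c_{\bar1}\\ -\delta s_j\end{pmatrix}\,,\qquad
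A_\mu=\frac{g_3}{2}\sum_c A^c_\mu\,(\lambda_c)_{1j}\,,
\end{equation}
where $\lambda_c$ are the Gell-Mann matrices. The terms generated by the rescaling form a total derivative, because $R^{3/2}$ is at most linear in $t$. Expanding the covariant derivatives and the potential, we obtain $S_j=\int dt\,d^3x\,\mathcal L$ with
\begin{eqnarray}
\mathcal L&=&|\dot a+iA_0v|^2+|\dot b+iA_0^*v|^2+\left(iA_0^*\,\dot v^\dagger a+iA_0\,\dot v^\dagger b+{\rm c.c.}\right)
-\frac{|\partial_ia+iA_iv|^2+|\partial_ib+iA_i^*v|^2}{R^2}\nonumber\\
&&-\,a^\dagger(\hat m^2+\delta_j)\,a-b^\dagger(\hat m^2-\delta_j)\,b
-\frac{g_3^2}{2R^3}\,|v^\dagger a+b^\dagger v|^2-\frac{y_j^2}{R^3}\,|\tP\,b_1-\Phi\,b_2|^2+\mathcal L_{\rm gauge}\,.
\label{full}
\end{eqnarray}
Here $\hat m^2={\rm diag}(m^2,\tm^2)$, $y_2=y_d$, $y_3=0$, and $\mathcal L_{\rm gauge}$ is the gauge kinetic term.

We introduce the orthonormal vectors $n=v/\rho$ and $e=(-\tP^*,\Phi^*)^T/\rho$. They satisfy
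\begin{equation}
e^\dagger\dot v=\frac W\rho\,,\qquad e^\dagger\dot e=-i\dot\theta\,,\qquad n^\dagger\dot e=-\frac{W^*}{\rho^2}\,,\qquad e^\dagger\hat m^2e=M^2\,.
\label{frame}
\end{equation}
A gauge transformation shifts $a$ by $i\alpha v$ and $b$ by $i\alpha^*v$, with complex $\alpha$. In the unitary gauge we can therefore write
\begin{equation}
a=X\,e+h\,n\,,\qquad b=Y\,e+h^*\,n\,.
\end{equation}
The Higgs $h$ and the vector have squared mass $g_3^2\rho^2/R^3$, and $Y$ receives the squared mass $y_j^2\rho^2/R^3$. The spatial components $A_i$ do not couple to $X$ or $Y$ in (\ref{full}). The couplings between heavy and light scalars involve only light scales. Up to relative corrections of order $\epsilon^2$, we may thus set $h=0$, set $Y=0$ for $j=2$, and drop $\mathcal L_{\rm gauge}$.

With $h=0$ we have $a^\dagger v=0$, hence $\dot a^\dagger v=-a^\dagger\dot v$, and likewise for $b$. The terms containing $A_0$ become
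\begin{equation}
2\rho^2|A_0|^2+\left[2iA_0\left(\dot v^\dagger b-a^\dagger\dot v\right)+{\rm c.c.}\right]
\quad\longrightarrow\quad-\frac{2}{\rho^4}\,\left|W^*Y-WX^*\right|^2\,,
\label{A0}
\end{equation}
where in the last step we eliminated $A_0$. From (\ref{frame}) we also have $|\dot a|^2=|\dot X-i\dot\theta X|^2+|w|^2|X|^2$, and similarly for $b$. Setting $X=\ee^{i\theta}\chi$ and $Y=-\ee^{i\theta}\eta^*$, we arrive at
\begin{equation}
\mathcal L=|\dot\chi|^2+|\dot\eta|^2-\frac{|\partial_i\chi|^2+|\partial_i\eta|^2}{R^2}
-(\mu^2+\delta_j)|\chi|^2-(\mu^2-\delta_j)|\eta|^2-2\left(w^2\chi^*\eta+{\rm c.c.}\right)\,.
\label{light}
\end{equation}
This gives (\ref{U}), with $\psi=\chi$ and $\eta=0$ for $j=2$, and with $\psi=(\chi,\eta)^T$ for $j=3$.

The result can be checked against Appendix D of \cite{AEG}. Setting the Higgs to zero there lowers each light squared frequency by the sum of the squares of its $\Gamma$ matrix elements with the Higgs. In physical units, the light squared frequency of $S_2$ given there is $p^2+M^2+\frac32|w|^2+\delta_2$, and $\Gamma_{15}^2+\Gamma_{16}^2=\frac12|w|^2$. The difference is $p^2+U_2$. For $S_3$ with $\delta_3=0$, the same step gives $M^2+3|w|^2$ and $M^2-|w|^2$, which are the eigenvalues of $U_3$.

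In Section~\ref{sec:other}, each part $\alpha$ with $n_\alpha\tilde n_\alpha\neq0$ contains one real gauge field and one doublet $a$, formed by the components of the perturbation along $T_\alpha u$ and $T_\alpha\tilde u$. The constraint is again $v^\dagger a=0$. The $A_0$ terms are $\rho^2A_0^2\pm4A_0\,{\rm Im}(\dot v^\dagger a)$, which yield $-4\,[{\rm Im}(W^*X)]^2/\rho^4$. This is half of (\ref{A0}) at $Y=X$. The light Lagrangian is accordingly half of (\ref{light}), with $\delta_j=0$ and $\eta=-\chi^*$. For $\delta_3=0$, the map $(\chi,\eta)\to(-\eta^*,-\chi^*)$ is an antilinear involution on the solutions of (\ref{mode}). Its fixed points span all solutions over the complex numbers, so the restricted system has the same growth rate as $U_3$.

\section{Proof of the residue criterion}\label{AppB}

We prove (\ref{crit}). The gluing in the first step is standard for Marchenko's class of reflectionless potentials (see \cite{HMR} for the scalar case). Restrictions on the poles of potentials with trivial monodromy go back to \cite{DG}. We give the whole argument, because our $U$ is a matrix and need not be single valued.

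Consider the operator $-d^2/dt^2-U$ with spectral parameter $E$. For $E$ outside $[-\sup\|U\|,\infty)$, let $\Psi_\pm$ be the matrix solutions that are square integrable at $\pm\infty$, and let $\cM_\pm(t,E)=\dot\Psi_\pm\Psi_\pm^{-1}$. We use two known results.
\begin{enumerate}
\item[{\it a.}] The matrices $\cM_\pm$ are analytic in $E$ and obey $\cM_\pm(t,E^*)=\cM_\pm(t,E)^\dagger$. The matrices $\pm\cM_\pm$ are Herglotz functions, that is, they have positive imaginary part for ${\rm Im}\,E>0$. As $E\to\infty$ along a non-real ray, $\cM_\pm=\pm i\sqrt E+o(1)$, where ${\rm Im}\sqrt E>0$ \cite{CG}.
\item[{\it b.}] For a bounded ergodic $U$, suppose that $\gamma$ vanishes on a set of real energies of positive measure. Then, for almost all initial phases, $\cM_+(0,E+i0)=\cM_-(0,E-i0)$ for almost every $E$ in that set \cite{KS}.\footnote{It is enough to have this for real symmetric potentials. Separating real and imaginary parts turns a Hermitian $U$ into a real symmetric matrix, which is unitarily equivalent to $U\oplus U^*$ and has the same $\gamma$.}
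\end{enumerate}
The identity in {\it b} says that two spaces of solutions coincide, so it holds at any other real $t$ as well. We assume from now on that it holds for almost all $E>p_0^2$.

\subsection{Expansion at large momentum}

For a constant vector $c\neq0$, let $g_\pm=\pm c^\dagger\cM_\pm c$. These are scalar Herglotz functions, with ${\rm Re}(g_++g_-)=0$ and ${\rm Im}(g_+-g_-)=0$ almost everywhere on $E>p_0^2$. The imaginary part of $\ln(g_++g_-)$ is bounded and equals $\pi/2$ almost everywhere on this half line. By Schwarz reflection, $g_++g_-$ continues analytically across it. It follows that ${\rm Im}\,g_\pm$ are locally bounded, so $g_+-g_-$ also continues by reflection. Since $c$ is arbitrary, $\cM_+$ and $\cM_-$ are analytic continuations of one another. Hence
\begin{equation}
\cM(t,z)\equiv\cM_\pm(t,z^2)\qquad\mbox{for}\quad\pm{\rm Im}\,z>0
\end{equation}
defines a single analytic function in a region $|z|>z_0$, with $z_0$ independent of $t$.

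Herglotz functions obey $\|\cM\|\leq C\,(1+|z|^4)/|{\rm Im}\,z^2|$. On the circle $|z|=\varrho$ we have $|z^4-\varrho^4|=2\varrho^2|{\rm Im}\,z^2|$, so $(z^4-\varrho^4)\cM=\mathcal O(\varrho^6)$ there. Cauchy's estimates with $\varrho\to\infty$ show that $\cM$ has at most a pole at infinity. The asymptotics in {\it a} then give the convergent series
\begin{equation}
\cM=iz+\sum_{n\geq1}\cM_n(t)\,z^{-n}\,.
\label{series}
\end{equation}
The Riccati equation $\dot\cM+\cM^2+z^2+U=0$ determines each $\cM_n$ recursively, as a polynomial in $U$ and its derivatives. In particular,
\begin{equation}
\cM_1=\frac i2\,U\,,\qquad\cM_2=-\frac14\,\dot U\,,\qquad\cM_3=-\frac i8\left(\ddot U+U^2\right)\,.
\label{coef}
\end{equation}

Let $\Psi(t,z)$ be the matrix solution of (\ref{mode}) with $p=z$, $\Psi(0,z)=1$ and $\dot\Psi(0,z)=\cM(0,z)$. For real $t$ it satisfies $\dot\Psi=\cM\Psi$. It is invertible, since a vector annihilated by $\Psi$ would also be annihilated by $\dot\Psi$. Thus $\cM$ is jointly continuous in $t$ and $z$. By the maximum principle, $z(\cM-iz)$ is bounded at large $|z|$, uniformly on finite time intervals. For real $t$ we therefore have
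\begin{equation}
\Xi(t,z)\equiv\ee^{-izt}\,\Psi(t,z)=1+\mathcal O(1/z)\,.
\label{Xi}
\end{equation}

\subsection{Continuation to complex time}

We may take the closed path $\mathcal C$ to start at $t=0$. As a solution of a linear equation, $\Psi$ continues along $\mathcal C$ and remains analytic in $|z|>z_0$. The Laurent coefficients of $\Xi$ in $z$ are analytic in $t$, so (\ref{Xi}) remains true along $\mathcal C$, uniformly. For large $|z|$, $\Psi$ is then invertible on $\mathcal C$, and $\cM=\dot\Psi\Psi^{-1}$ has a convergent expansion (\ref{series}) there. The Riccati equation forces its coefficients to be the same polynomials in $U$. Since $U$ returns to $GUG^{-1}$, the matrix $\cM$ returns to $G\cM G^{-1}$.

We denote continuation around $\mathcal C$ by a superscript. The map $\psi\mapsto G^{-1}\psi^{\mathcal C}$ acts linearly on the solutions of (\ref{mode}). In the basis of initial data, its matrix is an entire function of $z$. The solution $G^{-1}\Psi^{\mathcal C}$ has logarithmic derivative $\cM(0,z)$ at $t=0$, so
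\begin{equation}
G^{-1}\Psi^{\mathcal C}=\Psi\,B(z)\,,\qquad B(z)=G^{-1}\,\Xi^{\mathcal C}(0,z)=G^{-1}+\mathcal O(1/z)\,.
\end{equation}
For large $|z|$, the columns of $\Psi(\cdot,z)$ and $\Psi(\cdot,-z)$ form a basis of solutions, in which the map is $B(z)\oplus B(-z)$. The coefficients of its characteristic polynomial are thus entire and bounded, and by Liouville's theorem they are constant.

The eigenvalues of $B(z)$ consequently lie in a fixed finite set. By continuity, $\det B(z)$ equals its limit $\det G^{-1}$, which means that
\begin{equation}
1=\det\Xi^{\mathcal C}(0,z)=\exp\left(\sum_{n\geq1}z^{-n}\oint_{\mathcal C}\tr\cM_n\,dt\right)
\end{equation}
for all large $|z|$. Each integral must vanish. Since $\tr\dot U$ is single valued, the cases $n=1$ and $n=3$ of (\ref{coef}) give (\ref{crit}).

\begin{thebibliography}{99}

\bibitem{GKM} T.~Gherghetta, C.~F.~Kolda and S.~P.~Martin, Nucl.\ Phys.\ B {\bf 468}, 37 (1996).

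\bibitem{AD} I.~Affleck and M.~Dine, Nucl.\ Phys.\ B {\bf 249}, 361 (1985); M.~Dine, L.~Randall and S.~D.~Thomas, Nucl.\ Phys.\ B {\bf 458}, 291 (1996).

\bibitem{AMtherm} R.~Allahverdi and A.~Mazumdar, arXiv:hep-ph/0512227.

\bibitem{OP} K.~A.~Olive and M.~Peloso, Phys.\ Rev.\ D {\bf 74}, 103514 (2006).

\bibitem{BMRW} A.~Basb\o{}ll, D.~Maybury, F.~Riva and S.~M.~West, Phys.\ Rev.\ D {\bf 76}, 065005 (2007).

\bibitem{Basboll} A.~Basb\o{}ll, Phys.\ Rev.\ D {\bf 78}, 023528 (2008).

\bibitem{GOPS} A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, K.~A.~Olive, M.~Peloso and M.~Sexton, ``The nonperturbative decay of SUSY flat directions,'' arXiv:0805.0273.

\bibitem{Sexton} M.~G.~Sexton, Ph.D.\ thesis, University of Minnesota, arXiv:0901.3164.

\bibitem{AEG} A.~E.~G\"umr\"uk\c{c}\"uo\u{g}lu, ``Non-perturbative decay of udd and QLd flat directions,'' arXiv:0910.0854.

\bibitem{AMlong} R.~Allahverdi and A.~Mazumdar, ``Longevity of supersymmetric flat directions,'' arXiv:hep-ph/0608296.

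\bibitem{EJM} K.~Enqvist, A.~Jokinen and A.~Mazumdar, ``Dynamics of MSSM flat directions consisting of multiple scalar fields,'' arXiv:hep-ph/0311336.

\bibitem{Bassett} B.~A.~Bassett, ``Inflationary reheating classes via spectral methods,'' arXiv:hep-ph/9709443.

\bibitem{KLS} L.~Kofman, A.~D.~Linde and A.~A.~Starobinsky, Phys.\ Rev.\ D {\bf 56}, 3258 (1997).

\bibitem{KT} M.~Kawasaki and F.~Takahashi, ``D-term instability in flat directions and its cosmological implication,'' arXiv:hep-ph/0404278.

\bibitem{KS} S.~Kotani and B.~Simon, ``Stochastic Schr\"odinger operators and Jacobi matrices on the strip,'' Commun.\ Math.\ Phys.\ {\bf 119}, 403 (1988). The scalar case is due to S.~Kotani, in {\it Stochastic Analysis}, ed.\ K.~It\^o (North-Holland, 1984), p.~225.

\bibitem{Herman} M.~R.~Herman, Comment.\ Math.\ Helv.\ {\bf 58}, 453 (1983).

\bibitem{AMnogo} R.~Allahverdi and A.~Mazumdar, ``Affleck-Dine condensate, late thermalization and the gravitino problem,'' arXiv:0802.4430.

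\bibitem{HMR} I.~Hur, M.~McBride and C.~Remling, ``The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators,'' arXiv:1401.7704.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Commun.\ Math.\ Phys.\ {\bf 103}, 177 (1986).

\bibitem{CG} S.~Clark and F.~Gesztesy, ``Weyl-Titchmarsh M-function asymptotics for matrix-valued Schr\"odinger operators,'' arXiv:math/9905070.

\end{thebibliography}

\end{document}
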